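\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\D}{{\rm D}}
\newcommand{\T}{{\rm T}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bG}{{\bf G}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}\par\smallskip\noindent}
\title{Computation of All Symmetries of a Given Order\\ for Rational Lattice Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An algorithm is given for the symmetries of prescribed order of evolutionary lattice systems with rational right-hand sides. It uses neither scaling invariance nor an ansatz. Unless the system has a symmetry that moves only finitely many sites, every smooth symmetry is proved to be rational in the dependent variables, with a computable denominator and degree bound. All symmetries of the given order, including their explicit dependence on the site and on time, then follow from a linear system with constant coefficients. The numbers of components and of lattice directions are arbitrary.

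A second algorithm applies to every one-dimensional rational lattice. It shows that the time-independent analytic symmetries of a given order, taken modulo sums of finitely supported ones, form a finite-dimensional space, and it computes coordinates on that space. As applications, we obtain necessary and sufficient conditions on parameters, and we prove that all smooth symmetries of the Toda, Volterra and Ablowitz-Ladik lattices are polynomial.

\medskip\noindent
{\bf AMS subject classification:} 37K60, 37K10, 34A33, 68W30.
\end{abstract}

\section{Introduction}

Integrable differential-difference equations (DDEs), such as the Toda and Volterra lattices, are commonly recognized by their higher-order symmetries \cite{Y2006}. To test a new model, one therefore asks for its symmetries of a given order, that is, those involving a given number of neighboring sites.

For partial differential equations (PDEs) the corresponding question leads to a linear system of PDEs. Such a system can be completed, and its solutions counted, in finitely many steps \cite{J1929,R1991}. For DDEs the unknown function occurs with several different lists of arguments, so the determining equation is a functional equation. To our knowledge, no procedure has been shown to solve it for general systems.

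G\"okta\c{s} and Hereman \cite{GH1998} avoid the functional equation by an ansatz. For a polynomial lattice with a scaling symmetry, they generate finitely many monomials of a chosen rank and solve a linear system for the coefficients. The method cannot show that it has found everything. A symmetry may be non-polynomial, as these authors point out in \cite{GH2011}, or it may contain monomials that were not generated. Both cases occur (Section 4).

In this paper we derive the form of the symmetry from the determining equation itself. The lattice may be any rational system, and the symmetry any smooth function of the prescribed sites, with arbitrary dependence on the site $n$ and the time $t$. The results are as follows.
\begin{itemize}
\item[(i)] Either the lattice has a nonzero symmetry with finite support, or all its symmetries of the given order are rational and can be computed (Theorems 1, 2 and 4). The first case is excluded by a rank condition. That condition holds for every coupled scalar lattice and for every system having an equilibrium without a flat band.
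\item[(ii)] On a one-dimensional lattice no hypothesis is needed. The time-independent analytic symmetries of the given order are classified, modulo sums of finitely supported ones, by finitely many computable constants (Theorem 3).
\end{itemize}
The reason for rationality is simple. The linearized equation expresses the symmetry at one site through the symmetry at distant sites. The latter depends on other variables, so the original variables enter only through rational coefficients.

Our results concern the lattice part of \cite{GH1998}. Rationality fails for PDEs: the equation $u_t=u_{xx}+u_x^2$ has the symmetry $e^{-u}$.

Section 2 gives the three steps of the first algorithm, with the Volterra chain as the running example. Section 3 treats arbitrary lattices. Section 4 applies the results to the lattices of \cite{GH1998} and to a degenerate system. Earlier methods, and the ideas we borrow, are discussed in Section 5. Section 6 concludes.

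\section{Symmetries of Observable Lattices}

\subsection{Definition}

Let $n\in\mathbb Z^d$, let $|n|$ be the maximum norm, and let $\bu_n$ have $N$ real components. The shift $\T^n$ replaces each $\bu_j$ by $\bu_{j+n}$. We study
\begin{equation}\label{sys}
\dot\bu_n=\bF_n,\qquad \bF_n=\T^n\bF_0,
\end{equation}
where $\bF_0$ is a rational function of the $\bu_j$ with $|j|\le m$, and $m\ge1$. Its coefficients lie in a countable algebraically closed field $\Bbbk\subset\mathbb C$. In statements about computability, $\Bbbk$ is the field of algebraic numbers. Let $K$ be the field of rational functions over $\Bbbk$ in the components of all $\bu_n$, and put
\[
\D=\sum_n\bF_n\cdot\frac{\partial}{\partial\bu_n},\qquad \D_t=\frac{\partial}{\partial t}+\D .
\]

Fix a base point $t=t_0$, $\bu_n=p_n$. A {\it symmetry of order at most $r$} is a family $\bG=(\bG_n)$ with the following two properties. Each $\bG_n$ is a germ, at the base point, of a smooth $\mathbb C^N$-valued function of $t$ and of the $\bu_j$ with $|j-n|\le r$. For each $n$, the linearized equation
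\begin{equation}\label{lin}
\D_t\bG_n=\sum_j\frac{\partial\bF_n}{\partial\bu_j}\,\bG_j
\end{equation}
holds near the base point, wherever its coefficients are defined.

The {\it support} of $\bG$ is the set of $n$ with $\bG_n\ne0$. The symmetry is {\it autonomous} if $\bG_n=\T^n{\bf g}$ for a single function ${\bf g}$, independent of $t$ and analytic on a connected open set. The lattice symmetries in \cite{GH1998} are autonomous and polynomial.

The base point is {\it generic} if the components of the $p_n$ are algebraically independent over $\Bbbk$. All elements of $K$ are analytic at such a point.

\subsection{Algorithm}

We illustrate the steps with $r=1$ for the Volterra chain
\begin{equation}\label{volt}
\dot u_n=u_n(u_{n+1}-u_{n-1}).
\end{equation}
In general, $x$ stands for the variables $\bu_n$ with $|n|\le r$, and $y$ for the other dependent variables that occur. We put
\[
B=\{n:|n|\le2r\},\qquad B'=\{j:2r<|j|\le2r+m\},\qquad \nu=N(4r+1)^d .
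\]
Thus $\bG_0$ depends only on $(t,x)$, while $\bG_j$ is independent of $x$ for $j\notin B$.

\step{Step 1: Express the symmetry through distant sites}%
Equation (\ref{lin}) says that $\D_t$ commutes with the vector field $\sum_n\bG_n\cdot\partial/\partial\bu_n$. So does $\D_t^i$. Applying this to $\bu_j$ gives
\begin{equation}\label{prol}
\D_t^i\bG_j=\sum_n\frac{\partial(\D^i\bu_j)}{\partial\bu_n}\,\bG_n .
\end{equation}
Take these equations for $j\in B'$ and $1\le i\le\nu$. View them as linear algebraic equations for the $\nu$ components of the $\bG_n$ with $n\in B$. Their matrix is
\[
O_r=\left(\frac{\partial(\D^i\bu_j)}{\partial\bu_n}\right),
\]
with block rows $(i,j)$ and block columns $n$. We call (\ref{sys}) {\it observable at order $r$} if $O_r$ has rank $\nu$ over $K$.

In that case, select $\nu$ independent rows, apply Cramer's rule, and clear denominators. The result is an identity
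\begin{equation}\label{elim}
q(x,y)\,\bG_0=\sum_{j\notin B}\sum_\gamma a_{j\gamma}(x,y)\,\partial^\gamma\bG_j .
\end{equation}
Here the sum is finite, $q\neq0$ is a polynomial, the $a_{j\gamma}$ are polynomial matrices, and $\partial^\gamma$ denotes a partial derivative with respect to the arguments of $\bG_j$. By continuity, (\ref{elim}) holds in a full neighborhood of the base point. It is valid for every symmetry of order at most $r$ at every base point.

For (\ref{volt}) the elimination can be done directly, since (\ref{lin}) reads
\begin{equation}\label{voltlin}
G_{n+1}=G_{n-1}+\D_t(G_n/u_n).
\end{equation}
Three uses of (\ref{voltlin}) express $G_0$ through $G_{-3}$ and $G_{-4}$.

\step{Step 2: Construct the form of the symmetry}%
Expand $q=\sum_\mu q_\mu(x)y^\mu$. Let $Q(x)$ be the greatest common divisor of the $q_\mu$, and let $\kappa$ bound the degrees in $x$ of the $a_{j\gamma}$.

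\begin{lemma}\label{freeze}
If (\ref{elim}) holds, then all $q_\mu\bG_0$, and also $Q\bG_0$, are polynomials in $x$ of degree at most $\kappa$, with coefficients smooth in $t$.
\end{lemma}

\begin{proof}
Work on a product of neighborhoods in $t$, $x$ and $y$, and fix $t$. The functions $\partial^\gamma\bG_j$ in (\ref{elim}) are independent of $x$. So for each fixed $y$, the product $q(\cdot,y)\bG_0$ is a polynomial of degree at most $\kappa$.

The monomials $y^\mu$ are linearly independent on every open set. Hence each $q_\mu$ is a linear combination of finitely many of the polynomials $q(\cdot,y)$. Since $\bG_0$ is independent of $y$, the product $q_\mu\bG_0$ is a polynomial of degree at most $\kappa$.

Each component of $\bG_0$ is therefore rational in $x$. Its reduced denominator divides every $q_\mu$, hence divides $Q$. For $q_\mu\ne0$, the relation $q_\mu\bG_0=(q_\mu/Q)\,Q\bG_0$ bounds the degree of $Q\bG_0$. The coefficients are obtained by interpolation at fixed values of $x$, so they are smooth in $t$.
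\end{proof}

A translate of a symmetry is a symmetry at the translated base point. Lemma \ref{freeze} therefore applies at every site. Let $\phi_1,\dots,\phi_\sigma$ be a basis over $\Bbbk$ of the vectors ${\bf P}(x)/Q(x)$ with $\deg{\bf P}\le\kappa$. Then
\begin{equation}\label{form}
\bG_n=\sum_{i=1}^\sigma c_i(n,t)\,\T^n\phi_i .
\end{equation}

In practice one keeps only the terms that actually occur. For (\ref{volt}), let $\langle\cdots\rangle$ denote linear combinations whose coefficients are functions of $t$ and the $u_j$ with $j\le-2$. Then $G_{-4},G_{-3}\in\langle1\rangle$ and $\D_t\langle1\rangle\subset\langle1,u_{-1}\rangle$. Equation (\ref{voltlin}) gives, in turn,
\begin{gather*}
G_{-2}\in\langle1,u_{-1}\rangle,\qquad
G_{-1}\in\langle1,u_{-1},u_{-1}^2,u_{-1}u_0\rangle,\\
G_0\in\langle 1/u_{-1},\;u_0/u_{-1},\;1,\;u_{-1},\;u_0,\;u_{-1}^2,\;u_{-1}u_0,\;u_0u_1\rangle .
\end{gather*}
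On freezing the $u_j$ with $j\le-2$, the coefficients of $G_0$ become functions of $t$ alone. Elimination from the right gives the same list with $u_{-1}$ and $u_1$ interchanged. Only the four common monomials can occur, so
\begin{equation}\label{voltform}
G_n=a_n(t)+b_n(t)\,u_n+c_n(t)\,u_nu_{n+1}+e_n(t)\,u_{n-1}u_n .
\end{equation}

\step{Step 3: Determine the coefficients}%
Insert (\ref{form}) into (\ref{lin}) and shift the variables back by $n$:
\[
\sum_i\Big(\dot c_i(n,t)\,\phi_i+c_i(n,t)\,\D\phi_i-\sum_{|j|\le m}c_i(n+j,t)\,\frac{\partial\bF_0}{\partial\bu_j}\T^j\phi_i\Big)=0 .
\]
The rational functions here depend on neither $n$ nor $t$. Clearing denominators and collecting monomials gives the equivalent finite system
\begin{equation}\label{const}
{\cal L}(\partial_t,{\rm S})\,{\bf c}=0 .
\end{equation}
In it, ${\bf c}=(c_1,\dots,c_\sigma)$, the operators ${\rm S}=({\rm S}_1,\dots,{\rm S}_d)$ shift the argument $n$, and ${\cal L}$ is a matrix over $\Bbbk[\partial_t,{\rm S}^{\pm1}]$.

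For (\ref{voltform}), the coefficient of $u_{n+1}/u_n$ in (\ref{voltlin}) gives $a_n=0$. The remaining conditions are
\[
\dot b_n=0,\quad \dot c_n=b_{n+1},\quad \dot e_n=-b_{n-1},\quad c_{n+1}=c_n,\quad e_{n+1}=-c_n,\quad e_n=e_{n-1}.
\]
Hence every smooth symmetry of (\ref{volt}) of order at most one is
\begin{equation}\label{voltres}
G_n=(k_1+k_2t)\,u_n(u_{n+1}-u_{n-1})+k_2u_n ,
\end{equation}
with constants $k_1,k_2$. These are the familiar time translation and scaling.

We summarize the three steps.

\begin{theorem}\label{main}
Suppose that an identity (\ref{elim}) is known for the symmetries of order at most $r$. This is so if (\ref{sys}) is observable at order $r$.
\begin{itemize}
\item[(a)] Every such symmetry has the form (\ref{form}), with computable rational $\phi_i$. At a generic base point, the symmetries correspond bijectively to the solutions of (\ref{const}).
\item[(b)] The autonomous symmetries correspond to the constant vectors ${\bf c}$ with ${\cal L}(0,1)\,{\bf c}=0$. They form a finite-dimensional space with a computable basis.
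\item[(c)] If (\ref{sys}) is observable at order $r$ and $\bF_0$ is a polynomial of degree at most $\delta$, one can take $\deg Q\le\nu^2\delta$ and $\kappa=\nu^2\delta$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) was shown above. If $\bG_n=\T^n{\bf g}$, then ${\bf g}$ is a constant combination of the $\phi_i$ on an open set, hence on its whole domain. This gives (b). For (c), all coefficients on both sides of (\ref{prol}) have degree at most $\nu\delta$. Cramer's rule multiplies $\nu$ of them.
\end{proof}

Observability is decided by computing a rank. Two criteria cover all orders at once. For the second, let $\bu_n=\bar\bu$ be a constant solution at which $\bF_0$ is regular, and put
\[
A(\xi)=\sum_j\frac{\partial\bF_0}{\partial\bu_j}\Big|_{\bar\bu}\,\xi^j .
\]
A {\it flat band} is a number $\lambda$ such that $\det(\lambda-A(\xi))=0$ identically in $\xi$.

\begin{proposition}\label{obs}
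System (\ref{sys}) is observable at every order in each of these cases:
\begin{itemize}
\item[(a)] $N=1$, and $F_0$ depends on some $u_j$ with $j\ne0$;
\item[(b)] there is a constant solution without a flat band.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Suppose $O_rZ=0$ with $0\ne Z\in K^\nu$. Regard $Z$ as a vector field supported in $B$, and let ${\cal A}Z=[Z,\D]$. In components,
\[
({\cal A}Z)_j=\sum_n\frac{\partial F_j}{\partial u_n}Z_n-\D Z_j,\qquad
({\cal A}^iZ)_j=\sum_{l=0}^i(-1)^l\binom il\,\D^l\big(Z(\D^{i-l}u_j)\big).
\]
By the first formula, ${\cal A}$ maps a field supported in $B$ to one supported in $B\cup B'$. By the second, ${\cal A}^iZ$ vanishes on $B'$ for $i\le\nu$. So $Z,{\cal A}Z,\dots,{\cal A}^\nu Z$ are all supported in $B$.

Order $\mathbb Z^d$ lexicographically, or by the opposite order, so that the largest $k$ with $\partial F_0/\partial u_k\ne0$ is positive. If $n$ is the least point of the support of $Z$, then
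\[
({\cal A}Z)_{n-k}=\frac{\partial F_{n-k}}{\partial u_n}Z_n\ne0 .
\]
Thus the least point of the support decreases with each application of ${\cal A}$. This yields $\nu+1$ distinct points of $B$, which has only $\nu$ points.

(b) It suffices to show that $O_r$ has rank $\nu$ at the constant solution. All $\bF_n$ vanish there. By induction on $i$, the value of $\partial(\D^i\bu_j)/\partial\bu_n$ is then $(A^i)_{jn}$, where $A$ is the difference operator with symbol $A(\xi)$.

Let $z\ne0$ be a null vector. As in (a), the sequences $z,Az,\dots,A^\nu z$ are supported in $B$. They are linearly dependent, so their span is invariant under $A$ and contains an eigenvector $z'$, with eigenvalue $\lambda$. The nonzero Laurent polynomial $\sum_nz'_n\xi^{-n}$ is annihilated by $\lambda-A(\xi)$. Hence $\lambda$ is a flat band, contrary to the hypothesis.
\end{proof}

\subsection{Symmetries Explicitly Dependent on $n$ and $t$}

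No degree in $n$ or $t$ has to be prescribed. Let $H$ be the quotient of $\Bbbk[\lambda,\xi^{\pm1}]^\sigma$ by the submodule generated by the rows of ${\cal L}(\lambda,\xi)$. A commutative Gr\"obner basis gives $\dim_\Bbbk H$, and a basis of $H$ if this dimension is finite.

\begin{theorem}\label{nt}
Under the hypothesis of Theorem \ref{main}, the space of symmetries of order at most $r$ at a generic point is finite-dimensional if and only if $H$ is. Its dimension is then $\dim_\Bbbk H$, and it has a computable basis in which each $c_i$ is a polynomial in $n$ and $t$ times $\xi^ne^{\lambda t}$.
\end{theorem}

\begin{proof}
The solutions of (\ref{const}) are the module homomorphisms from $H$ to the space of sequences of smooth germs in $t$, on which $\lambda$ acts as $\partial_t$ and $\xi$ as ${\rm S}$.

Let $H$ have a finite basis, in which $\lambda,\xi_1,\dots,\xi_d$ act by the commuting matrices $\Lambda,\Xi_1,\dots,\Xi_d$. A homomorphism is given by the vector $w(n,t)$ of images of the basis, subject only to $\dot w=\Lambda w$ and ${\rm S}_aw=\Xi_aw$. Hence $w=\Xi_1^{n_1}\cdots\Xi_d^{n_d}e^{t\Lambda}w^0$ with $w^0$ arbitrary. Choosing $w^0$ in the joint generalized eigenspaces gives the stated basis.

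If $H$ is infinite-dimensional, its support contains infinitely many points $(\lambda,\xi)$. At each of them ${\cal L}(\lambda,\xi)$ has a null vector ${\bf c}^0\ne0$. The solutions $\xi^ne^{\lambda t}{\bf c}^0$ are linearly independent.
\end{proof}

Exponentials do occur: $\dot u_n=u_{n+1}/u_n$ has the symmetry $2^nu_n$ (cf.\ \cite{PH2022}). So does the infinite case: $\dot u_n=u_{n+1}$ has the symmetries $\xi^ne^{\xi t}$ for all $\xi\ne0$.

\subsection{Lattices with Parameters}

Let $\bF_0$ be polynomial in the $\bu_j$ and in complex parameters $\alpha$. The values of $\alpha$ for which (\ref{sys}) is observable at order $r$ form a Zariski open set $\Omega$.

\begin{proposition}\label{par}
For each $k$, the set of $\alpha\in\Omega$ for which (\ref{sys}) has at least $k$ linearly independent autonomous symmetries of order at most $r$ is Zariski closed in $\Omega$ and can be computed.
\end{proposition}

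\begin{proof}
Let $q$ run through the $\nu\times\nu$ minors of $O_r$, and $q_\mu(x;\alpha)$ through their coefficients. The finitely many open sets $\{\alpha:q_\mu(\cdot\,;\alpha)\ne0\}$ cover $\Omega$. On such a set, Lemma \ref{freeze} and Theorem \ref{main}(c) show that every autonomous symmetry is ${\bf P}/q_\mu$ with $\deg{\bf P}\le\nu^2\delta$. Equation (\ref{lin}) becomes a linear system for the coefficients of ${\bf P}$, with entries polynomial in $\alpha$. Its kernel has dimension at least $k$ exactly when all minors of the appropriate size vanish.
\end{proof}

Unlike the conditions obtained from an ansatz, these are necessary for the existence of the symmetries, whatever their functional form.

\section{Symmetries of Arbitrary Lattices}

We now drop observability. Except in Section 3.3, we take $d=1$ and consider symmetries that are independent of $t$. They may depend on $n$. The base point is generic.

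\subsection{Definition}

Let $W$ be the ring of linear differential operators in the components of the $\bu_n$, with coefficients in $K$. All modules in this section are left $W$-modules.

Take finitely many unknown functions $w_a$, each with a finite list of arguments. Let $Y$ be the union of these lists. Let $E$ be the $K$-vector space whose basis consists of the symbols $\partial^\gamma w_a$, where $\gamma$ involves only arguments of $w_a$. The ring $W$ acts on $E$ by the product rule; a derivative with respect to a variable that is not an argument of $w_a$ sends $\partial^\gamma w_a$ to zero. A submodule of $E$ is a system of linear PDEs together with all its consequences.

A {\it solution} of a module is a homomorphism from it to the module of analytic germs, in finitely many variables, at the base point.

We rank the symbols by total order, then lexicographically by $\gamma$, then by $a$. We use the following classical facts.
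\begin{itemize}
\item[(A)] Every submodule of $E$ has a finite reduced Gr\"obner basis, by Dickson's lemma. So ascending chains of submodules terminate. From generators one can compute such a basis and normal forms, test membership, eliminate unknowns, and compute intersections \cite{J1929,Ro2014}.
\item[(B)] {\it Riquier's theorem} \cite{Ri1910}, \cite[Chapter VIII]{Rt1950}. Let an analytic system be solved for its leading derivatives in the above ranking, with only parametric derivatives on the right. Suppose that all its integrability conditions are satisfied. Then it has an analytic solution for all analytic initial data. In particular, finitely many parametric derivatives may be given arbitrary values at the base point, and the others the value zero. (The ranking is both orderly and of Riquier type, as the theorem requires \cite{L2003}.)
\end{itemize}
Here a derivative is {\it parametric} if it is not obtained from a leading one by differentiating zero or more times. We add one observation.
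\begin{itemize}
\item[(C)] The coefficients of a reduced Gr\"obner basis depend only on $Y$. Indeed, the derivative of a basis element with respect to any other variable lies in the submodule and contains only parametric symbols, so it is zero.
\end{itemize}

\begin{lemma}\label{ext}
Let $M'\subset M''$ be submodules of a quotient of $E$. Every solution of $M'$ extends to $M''$. If $M'\ne M''$, the extension is not unique.
\end{lemma}

\begin{proof}
Choose finitely many generators of $M''$. They are annihilated by all derivatives outside some finite set $\tilde Y$ of variables. Introduce one new unknown with arguments $\tilde Y$ for each generator. This gives a module $\tilde E$ and a surjection $\pi:\tilde E\to M''$. Let $\{g_i\}$ be the reduced Gr\"obner basis of $\pi^{-1}(M')$.

Given a solution $\psi$ of $M'$, consider the inhomogeneous system
\[
g_i=\psi(\pi g_i)
\]
for the new unknowns. By (C), it involves only the variables $\tilde Y$. As the $g_i$ form a Gr\"obner basis, each integrability condition comes from a relation $\sum b_ig_i=0$ with $b_i\in W$. The condition reads $\sum b_i\psi(\pi g_i)=0$, and it holds because $\psi\pi$ is $W$-linear on $\pi^{-1}(M')$.

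By (B), there is a solution of $\tilde E$ that agrees with $\psi\pi$ on $\pi^{-1}(M')$. It vanishes on $\ker\pi$, so it defines the required extension. If $M'\ne M''$, there is a parametric derivative, and its initial value is free.
\end{proof}

\subsection{Algorithm}

Put $L=2\max(m,r)$, and let {\it block} $b$ consist of the sites $bL,\dots,bL+L-1$. Each equation (\ref{lin}) involves unknowns from at most two adjacent blocks. Unknowns in nonadjacent blocks have no argument in common.

Let $E_b$ be the module of the unknowns $\bG_n$ in block $b$. Let $R_b\subset E_b\oplus E_{b+1}$ be generated by the equations (\ref{lin}) for which $n-m$ lies in block $b$. The analytic symmetries of order at most $r$ are the solutions of
\[
M=\Big(\bigoplus_{b\in\mathbb Z}E_b\Big)\Big/\sum_{b\in\mathbb Z}R_b .
\]
We write $E_{[a,b]}$, $E_{\le b}$, $E_{\ge b}$ for sums over the indicated blocks, and $M_b$, $M_{[a,b]}$, $M_{\le b}$, $M_{\ge b}$ for images in $M$. The shift $\T$ acts bijectively and semilinearly on $M$, and $\T^LM_b=M_{b+1}$.

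\step{Step 1: Complete the determining equations}%
Equations far away may impose conditions on a given block. To collect those from the left, put
\[
P_b^s=E_b\cap(R_{b-s}+\dots+R_{b-1}),\qquad P_b^0=0 .
\]
These modules satisfy
\begin{equation}\label{rec}
P_b^{s+1}=E_b\cap(P_{b-1}^s+R_{b-1}).
\end{equation}
Indeed, let $f=\rho_{b-s-1}+\dots+\rho_{b-1}\in E_b$ with $\rho_i\in R_i$. Then $f-\rho_{b-1}$ lies in both $E_{\le b-1}$ and $E_{\ge b-1}$, hence in $P_{b-1}^s$. The reverse inclusion is clear.

The chain $P_0^s$ is ascending. By (A), we can compute it until $P_0^{s+1}=P_0^s$. By shift invariance, this equality then holds in every block. By (\ref{rec}), it holds for all larger $s$. We have thus computed $P_b=E_b\cap\sum_{i<b}R_i$. The mirror procedure gives $\bar P_b=E_b\cap\sum_{i\ge b}R_i$.

If $\sum\rho_i\in E_{[a,b]}$, the same argument shows that $\sum_{i<a}\rho_i\in E_a$ and $\sum_{i\ge b}\rho_i\in E_b$. Therefore
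\begin{equation}\label{window}
M_{[a,b]}=E_{[a,b]}\big/\big(P_a+R_a+\dots+R_{b-1}+\bar P_b\big).
\end{equation}
So the computations in (A) can be carried out in any finite part of $M$.

\step{Step 2: Find the quantities common to all blocks}%
For $a\le b$ we have
\begin{equation}\label{markov}
M_{\le a}\cap M_{\ge b}=M_a\cap M_{a+1}\cap\dots\cap M_b .
\end{equation}
To see this, let $f\in E_{\le a}$ and $f'\in E_{\ge b}$ satisfy $f-f'=\sum\rho_i$. For $a\le c\le b$, the element
\[
f-\sum_{i<c}\rho_i=f'+\sum_{i\ge c}\rho_i
\]
lies in $E_{\le c}\cap E_{\ge c}=E_c$ and has the same class as $f$.

Call an element of $M$ {\it flat} if all partial derivatives annihilate it. On any symmetry, a flat element takes a constant value.

\begin{lemma}\label{flat}
Every submodule $C\subset M_0\cap M_2$ has a finite $K$-basis of flat elements. Such a basis can be computed from generators of $C$.
\end{lemma}

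\begin{proof}
In this proof, $x$ denotes the arguments of the unknowns in block $0$, and $y$ all other variables. Say that an element is $x$-flat, or $y$-flat, if the corresponding derivatives annihilate it.

Apply (C) to the preimage of $C$ in $E_0$. It shows that $C$ has finitely many $y$-flat generators. These generators and their $x$-derivatives are $y$-flat and span $C$ over $K$. The arguments in block $2$ are among the $y$. So the same reasoning in $E_2$ shows that $C$ is spanned over $K$ by $x$-flat elements.

Each $y$-flat generator is thus a $K$-combination of finitely many $x$-flat elements, and all its $x$-derivatives stay in their span. Hence $\dim_KC<\infty$.

Choose a $y$-flat basis ${\bf e}$ and an $x$-flat basis ${\bf f}$, written as columns. They are found by differentiating the respective generators until the span stops growing. Write ${\bf e}=\Theta(x,y)\,{\bf f}$. For each variable $z$ among the $x$,
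\[
\partial_z{\bf e}=\Gamma_z{\bf e},\qquad \Gamma_z=(\partial_z\Theta)\,\Theta^{-1}.
\]
Both ${\bf e}$ and $\partial_z{\bf e}$ are $y$-flat, so $\Gamma_z$ is independent of $y$. Choose rational numbers $y^0$ for which $\Theta_0=\Theta(x,y^0)$ is defined and invertible. Then $\partial_z\Theta_0=\Gamma_z\Theta_0$, and $\Theta_0^{-1}{\bf e}$ is a flat basis.
\end{proof}

Now compute $C_s=M_0\cap\dots\cap M_s$ for $s=2,3,\dots$. These spaces decrease and have finite dimension, so we reach an $s$ with $C_{s+1}=C_s$. Since $C_{s+1}=C_s\cap\T^LC_s$, and $\T$ preserves dimension, it follows that $\T^LC_s=C_s$. Writing $C=C_s$ and using (\ref{markov}), we get
\begin{equation}\label{core}
C=M_{\le b}\cap M_{\ge b+s}=\bigcap_{i\in\mathbb Z}M_i\qquad\text{for every } b .
\end{equation}

Let ${\bf I}=(I_1,\dots,I_h)$ be a flat basis of $C$, written as a column. By (\ref{core}), $C$ consists of the elements that can be represented arbitrarily far to the left and also arbitrarily far to the right. Hence $\T C=C$. Since $\T{\bf I}$ is again a flat basis, $\T{\bf I}=\Xi\,{\bf I}$ for an invertible constant matrix $\Xi$.

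\step{Step 3: Recover the symmetries}%
The $I_a$ are linear differential expressions in finitely many $\bG_n$, with rational coefficients. They serve as coordinates on the symmetries.

\begin{theorem}\label{general}
Let $d=1$, and let the rational system (\ref{sys}) and the order $r$ be arbitrary. Steps 1 and 2 terminate. The space ${\cal G}_r$ of time-independent analytic symmetries of order at most $r$ has the following structure.
\begin{itemize}
\item[(a)] The map $\bG\mapsto{\bf I}[\bG]$ is a linear surjection from ${\cal G}_r$ onto $\mathbb C^h$.
\item[(b)] Its kernel consists of the locally finite sums of finitely supported elements of ${\cal G}_r$. Summands supported on at most $sL$ consecutive sites suffice.
\item[(c)] If $M_0\ne C$, then ${\cal G}_r$ contains infinitely many linearly independent finitely supported symmetries.
\item[(d)] If $M_0=C$, then $\dim{\cal G}_r=h$. There is a computable rational $N\times h$ matrix $\Phi$ such that the symmetries are
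\begin{equation}\label{explicit}
\bG_n=(\T^n\Phi)\,\Xi^n{\bf c},\qquad {\bf c}\in\mathbb C^h .
\end{equation}
Every smooth time-independent symmetry of order at most $r$, at any base point, is of this form. The autonomous ones are those with $\Xi{\bf c}={\bf c}$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Any choice of constants for the $I_a$ defines a solution of $C$. By Lemma \ref{ext}, it extends along the chain $C\subset M_0\subset M_{[-1,1]}\subset M_{[-2,2]}\subset\cdots$ to $M$.

(b) By (\ref{core}), ${\bf I}$ can be evaluated in any single block. So it vanishes on finitely supported symmetries, and hence on their locally finite sums.

Conversely, let ${\bf I}[\bG]=0$ and fix $b$. Since $M_b\cap M_{b+s}=C$, there is a solution of $M_b+M_{b+s}$ that equals $\bG$ on $M_b$ and zero on $M_{b+s}$. Extend it to $M_{[b,b+s]}$ by Lemma \ref{ext}. Continue it by $\bG$ to the left and by zero to the right. Each equation involves only two adjacent blocks, so the result is a symmetry $\bG^{(b)}$. The difference $\bG^{(b)}-\bG^{(b-1)}$ is supported in blocks $b,\dots,b+s-1$. At each site, the sum of these differences over $b$ is finite and telescopes to $\bG$.

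(c) In this case $M_b\ne C$ for every $b$. By Lemma \ref{ext}, the zero solution of $C$ extends to a nonzero solution of $M_b$, and then to $M$. By (b), some symmetry supported on at most $sL$ consecutive sites is nonzero in block $b$. Widely spaced values of $b$ give disjoint supports.

(d) In this case $M=C$, so a symmetry is determined by ${\bf c}={\bf I}[\bG]$. Normal forms give $\bG_0=\Phi\,{\bf I}$ in $M$. Applying $\T^n$ gives (\ref{explicit}).

Since $M_0=M_b$ for all $b$, an identity (\ref{elim}) holds for time-independent symmetries. By Lemma \ref{freeze}, a smooth one at any base point is rational. It therefore belongs to ${\cal G}_r$.

Finally, (\ref{explicit}) is autonomous if and only if $\Phi\,\Xi^n(\Xi{\bf c}-{\bf c})=0$ for all $n$. This says that the symmetry with coordinates $\Xi{\bf c}-{\bf c}$ is zero, that is, $\Xi{\bf c}={\bf c}$.
\end{proof}

\noindent{\bf Remarks.}
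\begin{itemize}
\item[(i)] By (\ref{window}), one can test whether $M_0=C$. So $\dim{\cal G}_r$ is computable for every one-dimensional rational lattice.
\item[(ii)] The summands in (b) are the solutions of a finite system of linear PDEs, obtained by setting $\bG_n=0$ outside $sL$ sites. We do not integrate that system. For an uncoupled lattice this would include finding the symmetries of an arbitrary rational system of ordinary differential equations.
\item[(iii)] The proof uses only that (\ref{lin}) is linear, shift invariant and of finite range, with coefficients in $K$. It applies equally to the adjoint equation, whose solutions include the characteristics of conservation laws.
\end{itemize}

\subsection{Time Dependence and Several Lattice Directions}

Lemma \ref{ext} also shows that finitely supported symmetries are the only obstacle to the algorithm of Section 2.

\begin{theorem}\label{dich}
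For any rational system (\ref{sys}), any $d$ and any $r$, a finite computation has one of two outcomes. Either it produces an identity (\ref{elim}), so that Theorems \ref{main} and \ref{nt} apply. Or it shows that, at every generic base point, there is a nonzero analytic symmetry of order at most $r$, possibly dependent on $t$, with support in $B$.
\end{theorem}

\begin{proof}
Add $t$ to the arguments of all unknowns, and $\partial_t$ to $W$. The coefficients remain independent of $t$, and Section 3.1 is otherwise unchanged. Let $M''$ be the module of the $\bG_n$ with $|n|\le2r+2m$, modulo the equations (\ref{lin}) with $|n|\le2r+m$. Let $M'$ be generated by the $\bG_j$ with $j\notin B$.

If $M'=M''$, expressing $\bG_0$ through the generators of $M'$ gives (\ref{elim}). Otherwise, the zero solution of $M'$ has a nonzero extension to $M''$. Set $\bG_n=0$ at all other sites. The omitted equations contain no $\bG_n$ with $n\in B$, so they hold too.
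\end{proof}

\section{More Examples}

\subsection{Volterra and Ablowitz-Ladik Lattices}

Comparing elimination from the left and from the right often excludes denominators in all orders.

\begin{proposition}\label{poly}
Let $d=1$ and let $\bF_0$ be polynomial. Suppose that $\Delta_\pm=\det(\partial\bF_0/\partial\bu_{\pm m})$ are nonzero and depend only on the $\bu_j$ with $|j|<m$. Then an identity (\ref{elim}) exists for every $r$, and every smooth symmetry, of any order, is polynomial in the dependent variables.
\end{proposition}

\begin{proof}
Solve (\ref{lin}) for $\bG_{n+m}$, successively for $n+m=-2r,\dots,0$. This gives (\ref{elim}), with $q$ a product of powers of the $\T^n\Delta_+$, $n\le-m$. Thus $q$ involves only the $\bu_j$ with $j<0$. Elimination from the right gives a second $q$, involving only the $\bu_j$ with $j>0$. By Lemma \ref{freeze}, the reduced denominators in $\bG_0$ divide both. So they are constant.
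\end{proof}

For (\ref{volt}), $\Delta_\pm=\pm u_0$. For the Ablowitz-Ladik system
\begin{align*}
\dot u_n&=(1+u_nv_n)(u_{n+1}+u_{n-1})-2u_n,\\
\dot v_n&=-(1+u_nv_n)(v_{n+1}+v_{n-1})+2v_n,
\end{align*}
we have $\Delta_\pm=-(1+u_0v_0)^2$. Both lattices therefore have only polynomial symmetries. So does the lattice $\dot u_n=u_n(v_n-v_{n-1})$, $\dot v_n=v_n(u_{n+1}-u_n)$ considered in \cite{GH1998}, since it is (\ref{volt}) with even and odd sites named separately.

Even a polynomial symmetry can escape the ansatz of \cite{GH1998}. Take the second Volterra flow,
\[
\dot u_n=u_nu_{n+1}(u_n+u_{n+1}+u_{n+2})-u_{n-1}u_n(u_{n-2}+u_{n-1}+u_n).
\]
If ${\rm d}/{\rm d}t$ has weight $1$, then $u_n$ has weight $1/2$. The only monomial of rank $1$ that arises from powers of $u_n$ and their $t$-derivatives is $u_n^2$. Yet the right-hand side of (\ref{volt}) is a symmetry of rank $1$. Theorem \ref{main} with $r=1$ includes it.

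\subsection{Toda Lattice with Parameters}

Consider the family used in \cite{GH1998},
\begin{equation}\label{toda}
\dot u_n=\alpha v_{n-1}-v_n,\qquad \dot v_n=v_n(\beta u_n-u_{n+1}),\qquad \alpha\beta\ne0 .
\end{equation}
The Toda lattice is the case $\alpha=\beta=1$. Arrange the variables as $\dots,v_{n-1},u_n,v_n,u_{n+1},\dots$. The equation for each variable contains the next one and no later one. The proof of Proposition \ref{obs}(a) then applies, with components in place of sites. So (\ref{toda}) is observable at every order, and Proposition \ref{par} covers the whole family.

For $\bG_n=(U_n,V_n)$, equation (\ref{lin}) reads
\[
\D_tU_n=\alpha V_{n-1}-V_n,\qquad \D_t(V_n/v_n)=\beta U_n-U_{n+1}.
\]
Solving towards site $0$ from the left requires division only by the $v_j$ with $j<0$. From the right it requires division only by the $v_j$ with $j\ge0$. As in Proposition \ref{poly}, every smooth symmetry of (\ref{toda}) is polynomial.

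\subsection{A Lattice of Relativistic Toda Type}

The remaining lattice in \cite{GH1998} comes from Suris \cite{S1997}:
\begin{equation}\label{suris}
\dot u_n=v_n(u_{n+1}-v_n)-v_{n-1}(u_{n-1}-v_{n-1}),\qquad \dot v_n=v_n(u_{n+1}-u_n).
\end{equation}
At the constant solution $u_n=0$, $v_n=1$,
\[
\det(\lambda-A(\xi))=(2-\lambda)\,\xi+(\lambda^2-4)+(2+\lambda)\,\xi^{-1}.
\]
There is no flat band, so all smooth symmetries of (\ref{suris}) are rational.

They are not all polynomial. With $w_n=u_n-v_n-v_{n-1}$, the negative flow of the relativistic Toda hierarchy \cite{S2003} becomes
\[
U_n=\frac{v_n-v_{n-1}}{w_n},\qquad V_n=v_n\Big(\frac1{w_n}-\frac1{w_{n+1}}\Big).
\]
To check it, let $X$ be the corresponding vector field and put $\eta_n=v_n/(w_nw_{n+1})$. Then
\[
\D\ln w_n=v_n-v_{n-1},\quad X\ln w_n=\eta_n-\eta_{n-1},\quad \D\eta_n=V_n,\quad \D(1/w_n)=-U_n .
\]
These relations show that $[\D,X]$ annihilates $\ln w_n$ and $\ln v_n$. Thus ``rational'' cannot be replaced by ``polynomial'' in Theorem \ref{main}, even for homogeneous quadratic lattices.

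\subsection{A Lattice with Finitely Supported Symmetries}

Adjoin a potential to the Volterra chain:
\[
\dot u_n=u_n(u_{n+1}-u_{n-1}),\qquad \dot v_n=u_n .
\]
Let $(U_n,V_n)$ be a time-independent symmetry of order at most one. The computation of Section 2.2 applies to $U_n$, provided the coefficients in $\langle\cdots\rangle$ may also depend on the $v_j$ with $j\le-2$. By (\ref{voltres}), $U_n=k_1\D u_n$. The remaining condition is $\D(V_n-k_1u_n)=0$, separately for each $n$.

Every such symmetry is therefore $k_1\bF$ plus a sum of symmetries supported at single sites. Hence $h=1$ in Theorem \ref{general}. The single-site symmetries include
\[
U_0=0,\qquad V_0=f\big(u_0\,e^{v_{-1}-v_1}\big)
\]
for any smooth function $f$. So rationality can fail in the second case of Theorem \ref{dich}.

\section{Other Methods}

The method of \cite{GH1998} was later extended to recursion operators, still within a polynomial ansatz \cite{GH2011}. For conserved densities, Hickman and co-workers observed that the generated candidate may lack terms with high shifts, and proposed a leading order analysis instead \cite{HAEHH2008,H2008}.

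The formal symmetry approach \cite{LY1997,Y2006} and its symbolic version \cite{MNW2022} give necessary conditions for the existence of symmetries of high order. Those conditions do not depend on the order, which makes them suitable for classification. Our results answer a different question: what all the symmetries of one order are, whether or not the lattice is integrable.

The closest predecessor of Lemma \ref{freeze} is due to Adler \cite{A2016}. He solves the scalar equation $\T^m(y)-ay=b$, which governs the coefficients of a formal symmetry. For constant $a$ he iterates it until the two occurrences of $y$ have disjoint arguments, and then freezes one set of arguments. He also notes that $y$ is rational when $a$ and $b$ are, and he lists multi-component lattices as a harder problem for further work. We apply the same separation of arguments directly to the linearized equation of a system.

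Functional determining equations are also treated by differential elimination, in which unwanted terms are removed by repeated differentiation \cite{Hy2014,PH2022}. Related procedures exist for point symmetries \cite{LWY2010} and for classes of fully discrete equations \cite{X2018}. We know of no proof that these procedures determine all symmetries of a given order for general systems.

Two ideas come from control theory. The rank condition in Section 2 is that of Hermann and Krener \cite{HK1977}, with the sites outside $B$ as outputs. Theorem \ref{general} is modeled on the splitting of a linear system with constant coefficients into controllable and autonomous parts \cite{W1991}, and on the duality between such systems and modules \cite{O1990}. In our setting the unknown at each site is a function of its own set of variables. Lemma \ref{flat} supplies the finiteness needed to carry the splitting over.

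\section{Conclusions}

For a rational lattice without finitely supported symmetries, the form of a symmetry is forced by the determining equation. All symmetries of a given order are rational and follow from a linear system with constant coefficients. A negative outcome of the computation is therefore a proof that no further symmetry of that order exists. In one dimension, the time-independent symmetries of every rational lattice are classified modulo sums of finitely supported ones.

The order $r$ remains an input, so the algorithms do not decide integrability. They have not been implemented, and the examples were derived by hand. The bound $\nu^2\delta$ is far from sharp: for the Volterra chain with $r=1$ it allows degree $50$, whereas four monomials of degree at most two suffice. Better bounds, and a version of Theorem \ref{general} for several lattice directions, are left for future work.

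\end{document}
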